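\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\scH{\mathscr{H}}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}

\title{Short proofs of the calibrated construction and the rank two Plancherel Theorem for affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Parkinson \cite{P}. His calibrated representations of multi-parameter affine Hecke algebras are obtained by restricting the polynomial representation to a finite orbit and passing to an associated graded module. His Plancherel formulae in ranks $1$ and $2$ are then derived simultaneously, from one identity for lines in the plane and continuity in the parameters.
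\end{abstract}

\section*{Introduction}

Ram \cite{ram} extended Young's seminormal form to affine Hecke algebras with one parameter. Parkinson \cite[Theorem~2.6]{P} extended Ram's construction to arbitrary parameters and lattices, and used it to write down the Plancherel formula of every affine Hecke algebra of rank $1$ or $2$ \cite[\S3]{P}. In this paper we simplify the proofs of both results.

Let us begin with the construction (Theorem~\ref{thm:rep}). In \cite{ram,P} the defining relations are checked one at a time. For the braid relation one expands two products of intertwining operators, and identifies their lower coefficients by means of the generic principal series. We avoid all of this. The seminormal formulae describe the polynomial representation restricted to an orbit, except that some terms are discarded, and the discarded terms are exactly those which increase the number of vanishing factors of the $c$-function. So the relations are inherited by an associated graded module. The exceptional weights of \cite{P} need only the trace of one $2\times2$ matrix, and no hypothesis on stabilisers is used. The only result quoted is the Bernstein presentation.

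In the second part we prove the Plancherel formulae (Theorem~\ref{thm:planch}). We start, as \cite{P} does, from Opdam's integral formula for the trace. In \cite{P} the contours are moved separately for each algebra, and the double poles in type $\tilde G_2$ are handled by computing on every basis element. We observe that for generic parameters no three polar curves meet, so that a single identity (Lemma~\ref{lem:shift}) performs all of the shifts. The other parameters are reached by continuity. We recover the formulae of \cite{P}, with one constant corrected (Remark~\ref{rem:compare}).

Several of the ideas come from earlier work. The polynomial representation is due to Lusztig (see \cite{lusztig}), and its restriction to an orbit is Cherednik's functional representation \cite[Chapter~3]{cherednik}. The chamber combinatorics in Lemma~\ref{lem:F} goes back to Rodier \cite{rodier} and Ram \cite[Theorem~2.14]{ram}. Calibrated modules in type $C$ with three parameters are also treated by Daugherty and Ram \cite{DR}. Moving each contour to the point nearest the origin is the method of Heckman and Opdam \cite{HO,opdam2}, and Lemma~\ref{lem:shift} is of the same kind as Paradan's decomposition (see \cite[Theorem~3.33]{DPV}). Deformation of the parameters is the theme of Opdam and Solleveld \cite{OS}, although we need none of their theorems. Versions of Lemma~\ref{lem:char} appear in \cite{opdam1} and \cite[\S2.4]{P}.

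\section{Definitions and setup}

\subsection{Root systems and parameters}

Our conventions agree with \cite{P}. Let $R$ be an irreducible root system, possibly non-reduced, in a Euclidean space $V$, with simple roots $\alpha_1,\ldots,\alpha_n$ and Weyl group $W_0=\langle s_1,\ldots,s_n\rangle$. Let $m_{ij}$ be the order of $s_is_j$, and let $R_0=\{\alpha\in R\mid\alpha/2\notin R\}$. Fix a lattice $L$ between the coroot lattice $Q$ and the coweight lattice $P=\bigoplus\ZZ\omega_i$. A \textit{weight} is an element $t\in\Hom(L,\CC^\times)$. We write $t^\lambda=t(\lambda)$ and $(wt)^\lambda=t^{w^{-1}\lambda}$, and view $\CC[L]=\bigoplus\CC x^\lambda$ as an algebra of functions of $t$. A weight is \textit{regular} if $t^{\alpha^\vee}\neq1$ for all $\alpha\in R_0$.

Fix $W_0$-invariant parameters $q_\alpha^{1/2}\in\CC^\times$ for $\alpha\in R_0$. A subscript $i$ always stands for $\alpha_i$. In type $BC_n$ there is a further parameter $q_0^{1/2}$, and we put $a=q_0^{1/2}q_n^{1/2}$ and $b=q_0^{-1/2}q_n^{1/2}$. For $\alpha\in R_0$ define
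\begin{align*}
\lambda_\alpha&=\alpha^\vee,&K_\alpha&=\{q_\alpha^{\pm1}\},&c_\alpha&=\frac{1-q_\alpha^{-1}x^{-\lambda_\alpha}}{1-x^{-\alpha^\vee}}&&\text{if $2\alpha\notin R$},\\
\lambda_\alpha&=\alpha^\vee/2,&K_\alpha&=\{a^{\pm1},-b^{\pm1}\},&c_\alpha&=\frac{(1-a^{-1}x^{-\lambda_\alpha})(1+b^{-1}x^{-\lambda_\alpha})}{1-x^{-\alpha^\vee}}&&\text{if $2\alpha\in R$},
\end{align*}
and let $c_\alpha'=c_\alpha-q_\alpha^{-1}$. Zeros and poles of $c_\alpha$ are taken after cancelling common factors. We have
\begin{equation}\label{eq:c}
c_\alpha(wt)=c_{w^{-1}\alpha}(t)\qquad\text{and}\qquad c_\alpha'+c_{-\alpha}=1.
\end{equation}
In particular $c_\alpha$ and $c_{-\alpha}$ have the same poles. Let
$$
N(t)=\{\alpha\in R_0^+\mid c_\alpha(t)=0\text{ or }c_{-\alpha}(t)=0\},\qquad D(t)=\{\alpha\in R_0^+\mid c_\alpha\text{ has a pole at }t\}.
$$

\subsection{Affine Hecke algebras}

The affine Hecke algebra $\scH$ is generated by $\CC[L]$ and $T_1,\ldots,T_n$, subject to the braid relations $T_iT_j\cdots=T_jT_i\cdots$ ($m_{ij}$ factors) and
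\begin{equation}\label{eq:rel}
T_i^2=1+(q_i^{1/2}-q_i^{-1/2})T_i,\qquad T_ip-(s_ip)T_i=q_i^{1/2}c_i'\,(p-s_ip)\quad(p\in\CC[L]).
\end{equation}
Both $\{x^\lambda T_w\}$ and $\{T_wx^\lambda\}$, with $\lambda\in L$ and $w\in W_0$, are bases (see \cite{lusztig} or \cite[Theorems~1.9 and~1.10]{opdam1}). For $I\subseteq\{1,\ldots,n\}$ let $W_I=\langle s_i\mid i\in I\rangle$, and let $\scH_I$ be the subalgebra generated by $\CC[L]$ and the $T_i$ with $i\in I$. A module is \textit{calibrated} if it has a basis of eigenvectors for $\CC[L]$.

Induce the character $T_i\mapsto q_i^{1/2}$ of the finite Hecke algebra to $\scH$. The resulting module is $\CC[L]$, on which $x^\lambda$ acts by multiplication. By (\ref{eq:rel}) and (\ref{eq:c}),
\begin{equation}\label{eq:poly}
(T_ip)(u)=q_i^{1/2}c_i'(u)\,p(u)+q_i^{1/2}c_i(s_iu)\,p(s_iu)\qquad\text{if $\alpha_i\notin D(u)$}.
\end{equation}
This is the \textit{polynomial representation}.

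\subsection{The trace}

This subsection is needed only from Section~\ref{sect:char} on. Suppose that all parameters exceed $1$. The trace is given on the Coxeter basis $\{T_w\mid w\in L\rtimes W_0\}$ by $\Tr(T_w)=\delta_{w,1}$. Define $\log|t|\in V$ by $\langle\log|t|,\lambda\rangle=\log|t^\lambda|$. On a coset of a compact group of weights, connected or not, $dt$ denotes the invariant probability measure. Put
$$
m(t)=\prod_{\alpha\in R_0^+}\frac1{q_\alpha c_\alpha(t)c_{-\alpha}(t)}=\prod_{\alpha\in R_0^+}m_\alpha(t^{\lambda_\alpha}),\qquad m_\alpha(z)=\frac{(1-z^e)^2}{\prod_{\kappa\in K_\alpha}(1-z/\kappa)},
$$
where $\alpha^\vee=e\lambda_\alpha$. Since $m_\alpha(z^{-1})=m_\alpha(z)$, the function $m$ is $W_0$-invariant. The following is Opdam's formula \cite{opdam1}, \cite[Theorem~3.7]{opdam2}.

\begin{thm}\label{thm:opdam}
There are linear functionals $f_t$ on $\scH$, defined for regular $t$, such that for all $h\in\scH$:
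\begin{enumerate}
\item $f_t(h)\prod_{\alpha\in R_0^+}(1-t^{-\alpha^\vee})$ is a Laurent polynomial in $t$;
\item $f_t(1)=1$ and $f_t(x^\lambda hx^\mu)=t^{\lambda+\mu}f_t(h)$;
\item $\Tr(h)=\int_{\log|t|=\xi}f_t(h)m(t)\,dt$ whenever all $\langle\xi,\alpha_i\rangle$ are sufficiently negative.
\end{enumerate}
\end{thm}

\section{Calibrated representations}

Here the parameters are arbitrary nonzero complex numbers. Introduce a symbol $e_u$ for each weight $u$. Set $\tilde x^\lambda e_u=u^\lambda e_u$ and, if $\alpha_i\notin D(u)$,
\begin{equation}\label{eq:cut}
\tilde T_ie_u=q_i^{1/2}c_i'(u)e_u+\begin{cases}q_i^{1/2}c_i(u)e_{s_iu}&\text{if $\alpha_i\notin N(u)$}\\0&\text{if $\alpha_i\in N(u)$.}\end{cases}
\end{equation}

\subsection{The polynomial representation on an orbit}

\begin{lemma}\label{lem:orbit}
Let $O$ be a $W_I$-orbit of weights on which no $c_i$ with $i\in I$ has a pole. Then the operators $\tilde x^\lambda$ and $\tilde T_i$ ($i\in I$) define a representation of $\scH_I$ on $\bigoplus_{u\in O}\CC e_u$.
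\end{lemma}

\begin{proof}
Restriction maps $\CC[L]$ onto the space of functions on $O$, and by (\ref{eq:poly}) its kernel is $\scH_I$-stable. So $\scH_I$ acts on this space. If $e_u$ is the indicator function of $u$ then $x^\lambda e_u=u^\lambda e_u$ and
$$
T_ie_u=q_i^{1/2}c_i'(u)e_u+q_i^{1/2}c_i(u)e_{s_iu}.
$$
Let $\nu(u)=\#\{\alpha\in R_0^+\mid c_\alpha(u)=0\}$. The reflection $s_i$ negates $\alpha_i$ and permutes the rest of $R_0^+$. Hence, whenever $c_i(u)\neq0$,
\begin{equation}\label{eq:nu}
\nu(s_iu)=\begin{cases}\nu(u)&\text{if $\alpha_i\notin N(u)$}\\\nu(u)+1&\text{if $\alpha_i\in N(u)$.}\end{cases}
\end{equation}
Thus the subspaces $\mathrm{span}\{e_u\mid\nu(u)\geq k\}$ form a filtration by submodules, and $T_i$ acts on the associated graded module by (\ref{eq:cut}).
\end{proof}

\subsection{The construction}

For $J\subseteq N(t)$ let $F_J(t)$ be the set of $w\in W_0$ which send the roots in $J$ to negative roots, and the roots in $N(t)\setminus J$ and in $D(t)$ to positive roots.

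\begin{lemma}\label{lem:F}
If $w\in F_J(t)$ and $\alpha_i\notin D(wt)$, then $s_iw\in F_J(t)$ if and only if $\alpha_i\notin N(wt)$. Any two elements of $F_J(t)$ are joined by steps $w\mapsto s_iw$ within $F_J(t)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the positive root among $\pm w^{-1}\alpha_i$. It is the only root in $R_0^+$ on which $w$ and $s_iw$ have different signs. It lies in $N(t)$ or $D(t)$ exactly when $\alpha_i$ lies in $N(wt)$ or $D(wt)$ respectively. This gives the first claim. Given $v\neq w$ in $F_J(t)$, choose $i$ with $vw^{-1}\alpha_i<0$. Then $v\beta$ and $w\beta$ have opposite signs, so $\beta\notin N(t)\cup D(t)$ and $s_iw\in F_J(t)$. Since $vw^{-1}s_i$ is shorter than $vw^{-1}$, induction applies.
\end{proof}

For $i\neq j$ we call a weight $u$ \textit{$(i,j)$-calibratable} if one of the following holds.
\begin{enumerate}
\item[(1)] Neither $c_i$ nor $c_j$ has a pole on $W_{\{i,j\}}u$.
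\item[(2)] $m_{ij}$ is even, $u^{\lambda_i}\in K_i$ and $u^{\lambda_j}\in K_j$.
\item[(3)] $m_{ij}=6$, and we can write $\{i,j\}=\{k,l\}$ so that, with $q=q_k$ and $r=-\langle\alpha_l^\vee,\alpha_k\rangle\in\{1,3\}$, we have $q_l=q^r$ and $(u^{\lambda_k},u^{\lambda_l})=(q^2,q^{-r})$ or $(q^{-2},q^r)$.
\end{enumerate}
This includes every weight listed in \cite[\S2.2]{P}. The $(i,j)$-regular weights there satisfy (1). The last two entries in each of the two $G_2$ lists make up (3). All the other entries, of types $C_2$, $G_2$ and $BC_2$, satisfy (2).

\begin{thm}\label{thm:rep}
Let $J\subseteq N(t)$ with $F_J(t)\neq\emptyset$. Suppose that every $wt$ with $w\in F_J(t)$ is $(i,j)$-calibratable for all $i\neq j$. Let $M_J(t)$ have basis $\{e_u\mid u\in F_J(t)t\}$. Then
\begin{equation}\label{eq:semi}
x^\lambda e_{wt}=(wt)^\lambda e_{wt},\qquad T_ie_{wt}=q_i^{1/2}c_i'(wt)e_{wt}+q_i^{1/2}c_i(wt)e_{s_iwt}\qquad(w\in F_J(t)),
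\end{equation}
with the last term omitted if $s_iw\notin F_J(t)$, make $M_J(t)$ an irreducible calibrated $\scH$-module.
\end{thm}

It is understood, as in \cite{P}, that the numbers $c_i(wt)$ in (\ref{eq:semi}) are finite.

\begin{proof}
By Lemma~\ref{lem:F} the operators in (\ref{eq:semi}) are the $\tilde x^\lambda$ and $\tilde T_i$. Fix $u\in F_J(t)t$. The relations (\ref{eq:rel}) hold on $e_u$ by Lemma~\ref{lem:orbit} with $I=\{i\}$. In case (1) the braid relation holds on $e_u$ by Lemma~\ref{lem:orbit} with $I=\{i,j\}$.

In case (2), let $k\in\{i,j\}$. Either $u^{\alpha_k^\vee}=1$, so that $s_ku=u$, or else $\alpha_k\in N(u)$. Thus $e_u$ is an eigenvector of $\tilde T_i$ and $\tilde T_j$, and the braid relation holds on it because $m_{ij}$ is even.

In case (3), if $q^3=1$ we are in case (2), and $q=-1$ is excluded because $c_k(u)$ is finite. Otherwise $\alpha_k\notin N(u)$, and $u,s_ku$ are the two weights listed in (3). In the order listed they span a plane on which
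$$
\tilde T_k=\begin{pmatrix}\frac{q^{3/2}}{q+1}&*\\ *&-\frac{q^{-1/2}}{q+1}\end{pmatrix},\qquad\tilde T_l=\begin{pmatrix}-q_l^{-1/2}&0\\0&q_l^{1/2}\end{pmatrix}.
$$
Both determinants are $-1$, the first because $\tilde T_k$ is not scalar and satisfies (\ref{eq:rel}). Since $q_l^{1/2}=\pm q^{r/2}$, the products $\tilde T_k\tilde T_l$ and $\tilde T_l\tilde T_k$ have determinant $1$ and trace
$$
\mp\big(q^{(3-r)/2}+q^{(r-1)/2}\big)/(q+1)=\mp1.
$$
By Cayley--Hamilton both have cube $\pm1$, which is the braid relation.

The $e_u$ have distinct weights. So the module is calibrated, and a nonzero submodule contains some $e_u$. By (\ref{eq:cut}) it then contains $e_{s_iu}$ whenever $\alpha_i\notin N(u)$, and by Lemma~\ref{lem:F} it contains every basis vector.
\end{proof}

By (\ref{eq:nu}) and Lemma~\ref{lem:F}, $\nu$ is constant on $F_J(t)t$, and each nonzero term omitted from (\ref{eq:semi}) has a larger value of $\nu$. So it is equivalent to omit the last term when $s_iwt\notin F_J(t)t$, even if $t$ has a nontrivial stabiliser.

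\begin{Example}
Take $R=C_2$, $L=Q$, $q_1,q_2>1$ and $(t^{\lambda_1},t^{\lambda_2})=(q_1^{-1},-1)$, so that $s_2t=t$. On the orbit $t,s_1t,s_2s_1t,t^{-1}$ the function $\nu$ takes the values $2,1,1,0$. The three layers in Lemma~\ref{lem:orbit} are the modules of dimensions $1,2,1$ in \cite[Example~2]{P}.
\end{Example}

\subsection{Characters}\label{sect:char}

From now on all parameters exceed $1$.

\begin{lemma}\label{lem:char}
Suppose that a finite dimensional $\scH$-module has a basis of weight vectors whose weights $u$ are distinct and regular, with trivial stabilisers in $W_0$. Then its character is $\sum_uf_u$.
\end{lemma}

\begin{proof}
The diagonal matrix entry at $u$ is a functional $f$ with property 2 of Theorem~\ref{thm:opdam}. By (\ref{eq:rel}), $T_wx^\lambda-x^{w\lambda}T_w$ is a $\CC[L]$-combination of elements $T_v$ with $v$ shorter than $w$. So $(u^\lambda-u^{w\lambda})f(T_w)$ is determined by these $f(T_v)$. If $w\neq1$ then $u^\lambda\neq u^{w\lambda}$ for some $\lambda$, and induction gives $f=f_u$.
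\end{proof}

\section{The Plancherel Theorem}

Let $n\leq2$. The algebra for $(C_2,Q)$ is the algebra for $BC_2$ with $q_0=q_2$, so in type $C_2$ we may take $L=P$. Then $\langle L,\alpha\rangle=\ZZ$ for all $\alpha\in R_0$ whenever $n=2$. We call the parameters \textit{generic} if the logarithms of the independent parameters are linearly independent over $\mathbb{Q}$.

For $\kappa\in K_\alpha$ with $|\kappa|\neq1$ put $\rho_\alpha(\kappa)=\lim_{z\to\kappa}(1-z/\kappa)m_\alpha(z)$. Then $\rho_\alpha(\kappa^{-1})=-\rho_\alpha(\kappa)$, and
$$
\rho_\alpha(q_\alpha^{-1})=\frac{q_\alpha-1}{q_\alpha+1},\qquad\rho_\alpha(a^{-1})=\frac{q_0q_n-1}{(q_0+1)(q_n+1)},\qquad\rho_\alpha(-b^{-1})=\frac{q_n-q_0}{(q_0+1)(q_n+1)}.
$$

\subsection{The representations}

Let $\TT=\{t\mid\log|t|=0\}$, and let $\chi_t$ be the character of the principal series module $M(t)$, induced from the character $t$ of $\CC[L]$.

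For $\kappa\in K_k$ with $|\kappa|<1$ let $\TT_{k,\kappa}=\{t\mid t^{\lambda_k}=\kappa,\ \log|t|\in\RR\alpha_k\}$. For $t$ in this set, Lemma~\ref{lem:orbit} makes $\CC e_t$ an $\scH_{\{k\}}$-module. Let $\chi_t^k$ be the character of the induced $\scH$-module, and let $m^k(t)$ be $m(t)$ with the factor for $\alpha_k$ removed.

Suppose that $n=2$ and that the parameters are generic. Call $u$ \textit{residual} if it is regular and $N(u)=\{\beta,\gamma\}$ has two elements. Write $\log|u|$ as a combination of $\beta$ and $\gamma$, and let $J(u)\subseteq N(u)$ consist of the roots with positive coefficient. Let $\chi_u$ be the character of $M_{J(u)}(u)$, and put
\begin{equation}\label{eq:mu}
\mu(u)=\frac{\rho_\beta(u^{\lambda_\beta})\rho_\gamma(u^{\lambda_\gamma})}{[L:\ZZ\lambda_\beta+\ZZ\lambda_\gamma]}\prod_{\alpha\in R_0^+\setminus N(u)}m_\alpha(u^{\lambda_\alpha}).
\end{equation}
Appendix~\ref{app:points} lists a set $U$ of representatives for the orbits of residual weights, with their values $\mu(u)$. These are continuous functions of the parameters, and so make sense for all parameters. At non-generic parameters we define $\chi_u$ as a limit from generic parameters if $\mu(u)\neq0$, and we drop the term if $\mu(u)=0$. If $n=1$ let $U=\emptyset$.

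\begin{thm}\label{thm:planch}
For all parameters greater than $1$ these limits exist and are characters of $\scH$-modules, and for all $h\in\scH$,
$$
\Tr(h)=\frac1{|W_0|}\int_{\TT}\chi_t(h)m(t)\,dt+\frac1n\sum_{k=1}^n\sum_{\substack{\kappa\in K_k\\|\kappa|<1}}\rho_k(\kappa)\int_{\TT_{k,\kappa}}\chi_t^k(h)m^k(t)\,dt+\sum_{u\in U}|\mu(u)|\chi_u(h).
$$
\end{thm}

\subsection{Shifting the contour}

Assume that the parameters are generic, and fix $h$. Let $\Phi$ be the set of functions $\phi(t)=t^{\lambda_\alpha}/\kappa$ with $\alpha\in R_0^+$ and $\kappa\in K_\alpha$. By Theorem~\ref{thm:opdam},
\begin{equation}\label{eq:g}
f_t(h)m(t)=g(t)\Big/\prod_{\phi\in\Phi}(1-\phi(t)),
\end{equation}
where $g$ is a Laurent polynomial which vanishes at every non-regular weight.

The condition $|\phi(t)|=1$ says that $\log|t|$ lies on a line $\ell_\phi\subset V$ (a point if $n=1$). Let $r_\phi$ be the point of $\ell_\phi$ nearest to $0$. Let $\theta_\phi$ be the function on $V\setminus\ell_\phi$ which is $1$ on the side $|\phi|>1$ and $0$ on the other side.

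The lines belonging to any one of the numbers $q_\alpha$, $a$, $b$ are distinct tangents to a circle centred at $0$. Three such tangents are never concurrent, and the point of contact of one lies on no other. A coincidence of either kind involving two or more of these numbers would give a rational relation between their logarithms. Therefore \emph{the lines $\ell_\phi$ are distinct, no three are concurrent, and $r_\phi\notin\ell_\psi$ for $\psi\neq\phi$}.

Let $S\subseteq\Phi$, and suppose that $\eta\in V$ lies on $\ell_\phi$ precisely for $\phi\in S$. Define
$$
I_S(\eta)=\int\frac{g(t)\,dt}{\prod_{\phi\notin S}(1-\phi(t))}\qquad\text{over}\quad\{t\mid\log|t|=\eta,\ \phi(t)=1\text{ for }\phi\in S\}.
$$
We abbreviate these to $I(\eta)$, $I_\phi(\eta)$ and $I_{\phi\psi}$. The last is an average over a finite set, and is taken to be $0$ if $\ell_\phi$ and $\ell_\psi$ do not meet.

By Cauchy's Theorem $I_S$ is locally constant. \emph{When $\eta$ crosses $\ell_\psi$ at $\eta_0$, and $\theta_\psi$ changes from $0$ to $1$, the value of $I_S$ drops by $I_{S\cup\{\psi\}}(\eta_0)$.} Indeed $1/(1-\psi)$ equals $\sum_{k\geq0}\psi^k$ before the crossing and $-\sum_{k<0}\psi^k$ after it, and $\sum_{k\in\ZZ}\int F\psi^k\,dt=\int_{\psi=1}F\,dt$ for smooth $F$ by Fourier inversion.

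\begin{lemma}\label{lem:shift}
We have
$$
\Tr(h)=I(0)+\sum_\phi\theta_\phi(0)I_\phi(r_\phi)+\sum_{\{\phi,\psi\}}\theta_\phi(r_\psi)\theta_\psi(r_\phi)I_{\phi\psi}.
$$
\end{lemma}

\begin{proof}
We claim that for $\eta$ on none of the lines,
$$
I(\eta)=I(0)+\sum_\phi\big(\theta_\phi(0)-\theta_\phi(\eta)\big)I_\phi(r_\phi)+\sum_{\{\phi,\psi\}}\big(\theta_\phi(r_\psi)-\theta_\phi(\eta)\big)\big(\theta_\psi(r_\phi)-\theta_\psi(\eta)\big)I_{\phi\psi}.
$$
This holds at $\eta=0$, because $\theta_\phi(r_\psi)=\theta_\phi(0)$ whenever $|r_\psi|\leq|r_\phi|$. When $\eta$ crosses $\ell_\phi$ at $\eta_0$, the left side drops by $I_\phi(\eta_0)$ and the right side drops by
$$
I_\phi(r_\phi)+\sum_{\psi\neq\phi}\big(\theta_\psi(r_\phi)-\theta_\psi(\eta_0)\big)I_{\phi\psi}.
$$
These are equal, as we see by walking along $\ell_\phi$ from $r_\phi$ to $\eta_0$. This proves the claim. Now take $\eta=\xi$ as in Theorem~\ref{thm:opdam}, where every $\theta_\phi$ is $0$.
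\end{proof}

\subsection{Proof of Theorem~\ref{thm:planch}}

In Steps 1 and 2 the parameters are generic, and we identify the three terms of Lemma~\ref{lem:shift}.

\smallskip
\noindent\textit{Step 1: The first two terms.} By (\ref{eq:rel}), $\CC[L]$ acts triangularly on $M(t)$ with weights $wt$, $w\in W_0$. Lemma~\ref{lem:char} gives $\chi_t=\sum_wf_{wt}$ for almost all $t\in\TT$. Averaging $I(0)$ over $W_0$ gives the first term of the theorem.

Similarly $\chi_t^k=\sum_{w\alpha_k>0}f_{wt}$ for almost all $t\in\TT_{k,\kappa}$. Here Lemma~\ref{lem:char} applies because $|\kappa|\neq1$, so that no component of $\TT_{k,\kappa}$ consists of non-regular weights or is fixed pointwise by some $w\neq1$. If $w\alpha_k>0$ and $\phi(t)=t^{w\lambda_k}/\kappa$, then a change of variable gives
$$
I_\phi(r_\phi)=\rho_k(\kappa)\int_{\TT_{k,\kappa}}f_{wt}(h)m^k(t)\,dt.
$$
We have $\theta_\phi(0)=1$ exactly when $|\kappa|<1$, and each root in $R_0^+$ equals $w\alpha_k$ for exactly $n$ pairs $(w,k)$. Summing gives the second term.

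\smallskip
\noindent\textit{Step 2: The discrete terms.} Let $\phi\neq\psi$ belong to the roots $\beta$ and $\gamma$, and let $\phi(u)=\psi(u)=1$. There are $[L:\ZZ\lambda_\beta+\ZZ\lambda_\gamma]$ such weights. If $u$ is not regular it contributes nothing to $I_{\phi\psi}$, since $g(u)=0$. Otherwise it is residual and contributes $\mu(u)f_u(h)$.

Write $\log|u|=A\beta+B\gamma$. The point $r_\psi$ is the orthogonal projection of $\log|u|$ onto $\RR\gamma$, so $\langle r_\psi-\log|u|,\beta\rangle$ is a positive multiple of $-A$. Thus $A\neq0$, and $\theta_\phi(r_\psi)=1$ if and only if $A<0$. The same applies to $B$. The last sum in Lemma~\ref{lem:shift} is therefore $\sum\mu(v)f_v(h)$, taken over the residual $v$ with $J(v)=\emptyset$.

Fix $u\in U$ and put $J=J(u)$. Since $\log|wu|=Aw\beta+Bw\gamma$, we have $J(wu)=\emptyset$ if and only if $w\in F_J(u)$. This set is nonempty, as any two independent roots lie in a common positive system. For $w\in F_J(u)$, formula (\ref{eq:mu}) gives $\mu(wu)=(-1)^{|J|}\mu(u)$, and this is $|\mu(u)|$ by Appendix~\ref{app:points}.

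An element $w\neq1$ fixing $u$ would fix $\log|u|\neq0$, and so be a reflection $s_\alpha$. As $\langle L,\alpha\rangle=\ZZ$ this would force $u^{\alpha^\vee}=1$. So $u$ has trivial stabiliser, and by Theorem~\ref{thm:rep} and Lemma~\ref{lem:char} its orbit contributes $|\mu(u)|\chi_u(h)$.

\smallskip
\noindent\textit{Step 3: Arbitrary parameters.} Take $h=x^\lambda T_w$, and let a sequence of generic parameters tend to the given ones. The numbers $\Tr(h)$, $\chi_t(h)$ and $\chi_t^k(h)$ vary continuously. By Appendix~\ref{app:dens} the densities are uniformly bounded and converge almost everywhere, so the integrals converge. If $b\to1$ then the term with $\kappa=-b^{\pm1}$ tends to $0$, since $\rho_n(\kappa)$ does.

Being irreducible, $M_{J(u)}(u)$ is a quotient of $M(v)$ for any of its weights $v$. Identify $M(v)$ with $\CC^{W_0}$ by the basis $T_w\otimes1$, in which the action depends continuously on the parameters. Every subsequence has a further subsequence along which $J(u)$ is constant and the kernels converge in a Grassmannian. The limit is a submodule, and $\chi_u$ tends to the character of the quotient by it. In particular $\chi_u(h)$ is bounded, and the terms with $\mu(u)\to0$ disappear.

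For the other terms $J(u)$ is eventually constant. The table shows that, with one exception, either the module is $1$-dimensional or $u$ remains regular, so that the matrices (\ref{eq:semi}) converge. The exception is the weight $(q_1^{-1},\sqrt{q_1/q_2})$ of type $G_2$, when $q_1=q_2$ or $q_1=q_2^3$. There $\chi_u(h)$ converges because every other term of the formula does, and the limit is the character of a $3$-dimensional module by the previous paragraph. \qed

\begin{remark}\label{rem:compare}
Inserting the values from the appendix gives the formulae of \cite[\S3]{P}. In rank $1$ the set $\TT_{1,\kappa}$ consists of $[L:Q]$ points. In type $A_2$ the terms $k=1$ and $k=2$ are equal, since each positive root is $w\alpha_k$ exactly once for each $k$. At $q_1=q_2$ and $q_1=q_2^3$ the module $\pi_+^7$ of type $G_2$ is defined in \cite{P} by conjugating and then specialising, so its character is our limit.

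There is one discrepancy. The constant $B$ for type $\tilde C_2$ in \cite[Appendix~A.1]{P} should be
$$
\frac{q_2(q_1-1)^2}{(1+q_2)^2(1+q_1q_2)(1+q_1/q_2)},
$$
which is half of the printed value. With the printed value, the discrete terms alone would contribute $(q_2^2+4q_2+1)/(q_2+1)^2>1$ to $\Tr(1)$ as $q_1\to\infty$. The corrected value agrees with the $\tilde{BC}_2$ constant $C_4$ of \cite{P} at $q_0=q_2$.
\end{remark}

\appendix
\section{Constants and densities}

In rank $2$ write $(y,z)=(t^{\lambda_1},t^{\lambda_2})$. Each pair $(y,z)$ extends to $L$ in $[L:Q]$ ways. The values $t^{\lambda_\alpha}$ for $\alpha\in R_0^+$, grouped by orbit, are
$$
A_2:\ y,z,yz\qquad\quad C_2,BC_2:\ y,yz^2\mid z,yz\qquad\quad G_2:\ y,yz^3,y^2z^3\mid z,yz,yz^2.
$$

\subsection{Residual weights}\label{app:points}

Up to $W_0$, the two roots in $N(u)$ correspond to $\{y,z\}$, or to $\{y,yz^2\}$ or $\{z,yz\}$ (outside type $A_2$), or to $\{y,yz^3\}$ (in type $G_2$). Set these two values equal to elements of the relevant $K_\alpha$, discard the non-regular solutions, and identify conjugate ones. This gives the table below. The set $U$ contains all extensions to $L$ of the listed pairs, except that the two extensions of $(q_1^{-1},-1)$ in type $C_2$ are swapped by $s_2$ and count once.

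Put $\sigma_1(x)=1+x$, $\sigma_2(x)=1+x+x^2$, $\omega=e^{2\pi i/3}$, and
\begin{align*}
C(q_0,q_1,q_2)&=\frac{(q_0q_1q_2-1)(q_0q_1^2q_2-1)}{\sigma_1(q_0)\sigma_1(q_1)\sigma_1(q_2)\sigma_1(q_0q_1)\sigma_1(q_1q_2)},\\
G(q_1,q_2)&=\frac{(q_1q_2^2-1)(q_1^2q_2^3-1)}{\sigma_1(q_1)\sigma_1(q_2)\sigma_2(q_2)\sigma_2(q_1q_2)}.
\end{align*}
The last column names the corresponding modules in \cite{P}.

{\small
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
R&(y,z)&\mu(u)&\text{modules}\\\hline
A_2&(q^{-1},q^{-1})&\dfrac{(q-1)^3}{[L:Q](q^3-1)}&\pi^2\ (\text{and }\pi^3,\pi^4\text{ if }L=P)\\\hline
C_2&(q_1^{-1},q_2^{\mp1})&\frac12C(q_2^{\pm1},q_1,q_2^{\pm1})&\pi^3_\pm;\ \pi^4_\pm,\pi^7_\pm,\pi^5_\pm\\
&(q_1^{-1},-1)&C(q_2^{-1},q_1,q_2)&\pi^6\\\hline
G_2&(q_1^{-1},q_2^{\mp1})&G(q_1,q_2^{\pm1})&\pi^3;\ \pi^4,\pi^6,\pi^5\\
&(q_1^{-1},\pm\sqrt{q_1/q_2})&\dfrac{q_1(q_1-1)(q_2-1)}{2\sigma_1(q_1)\sigma_1(q_2)\sigma_2(\pm\sqrt{q_1/q_2})\sigma_2(\pm\sqrt{q_1q_2})}&\pi^7_\pm\\
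&(q_1^{-1},\omega)&\dfrac{q_2(q_1-1)(q_1^3-1)}{\sigma_2(q_2)\sigma_2(q_1/q_2)\sigma_2(q_1q_2)}&\pi^8\\\hline
BC_2&(q_1^{-1},a^{\mp1})&C(q_0^{\pm1},q_1,q_2^{\pm1})&\pi^5;\ \pi^7,\pi^{12},\pi^9\\
&(q_1^{-1},-b^{\mp1})&C(q_0^{\mp1},q_1,q_2^{\pm1})&\pi^{11},\pi^{14},\pi^6;\ \pi^8,\pi^{13},\pi^{10}\\
&(-q_0,a^{-1})&\dfrac{(q_2-q_0)(q_0q_2-1)}{\sigma_1(q_0q_1)\sigma_1(q_0/q_1)\sigma_1(q_1q_2)\sigma_1(q_2/q_1)}&\pi^{15},\pi^{16}
\end{array}
$$
}

Each value of $\mu$ is obtained by substituting into (\ref{eq:mu}) and cancelling. For instance, at $(q_1^{-1},q_2^{-1})$ in type $G_2$, writing $\{x\}=x-1$, the four factors $m_\alpha$ are
$$
\frac{\{q_1q_2\}^2}{\{q_1\}\{q_1q_2^2\}}\cdot\frac{\{q_1q_2^2\}^2}{\{q_1q_2\}\{q_1q_2^3\}}\cdot\frac{\{q_1q_2^3\}^2}{\{q_2^3\}\{q_1^2q_2^3\}}\cdot\frac{\{q_1^2q_2^3\}^2}{\{q_1q_2^3\}\{q_1^3q_2^3\}},
$$
and multiplying by $\rho_1(q_1^{-1})\rho_2(q_2^{-1})$ gives $G(q_1,q_2)$.

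When $N(u)=\{\alpha_1,\alpha_2\}$ we have $J(u)=\{\alpha_k\mid|u^{\omega_k}|>1\}$, and the two factors in the numerator of $C$ or $G$ have the signs of the numbers $1-|u^{\omega_k}|$. The module has dimension $m_{12}-1$ if $|J(u)|=1$, and dimension $1$ otherwise. In the last row $J(u)=\emptyset$ if $q_0<q_2$, and $J(u)=\{\alpha_1+\alpha_2\}$ if $q_2<q_0$. In the remaining rows $J(u)=\emptyset$. So $\mu(u)$ always has sign $(-1)^{|J(u)|}$.

\subsection{Densities}\label{app:dens}

For $|s|=1$ and real $r\neq0$ let $[r]=r+r^{-1}-s-s^{-1}=|1-rs|^2/r$. If $r>0$ then $|[\pm1]|\leq|[\pm r]|$. Now $m_\alpha(s)$ is $[1]/[q_\alpha]$ or $[1][-1]/([a][-b])$, and hence $0\leq m\leq1$ on $\TT$.

Put $p_i=q_i^{1/2}$, and let $[r]'$ denote $[r]$ with $s^3$ in place of $s$. On $\TT_{k,\kappa}$ we have the following, where type $C_2$ is given by the $BC_2$ rows with $a=q_2$ and $b=1$.
$$
\renewcommand{\arraystretch}{2.3}
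\begin{array}{c|c|c|c}
R&k&(y,z)&m^k(t)\\\hline
A_2&1&(q^{-1},q^{1/2}s)&[q^{1/2}]/[q^{3/2}]\quad\text{(and symmetrically for $k=2$)}\\\hline
BC_2&1&(q_1^{-1},p_1s)&\dfrac{[1][-1][p_1][-p_1]}{[ap_1][a/p_1][-bp_1][-b/p_1]}\\
&2&(s/\kappa,\kappa)&\dfrac{[1][-1][\kappa]^2}{[a][-b][q_1\kappa][q_1/\kappa]}\\\hline
G_2&1&(q_1^{-1},p_1s)&\dfrac{[1][-1][p_1]^2[p_1]'}{[p_2][-p_2][q_2p_1][q_2/p_1][p_1^3]'}\\
&2&(p_2^3s,q_2^{-1})&\dfrac{[1][-1][p_2][p_2^3]}{[p_1][-p_1][q_1p_2^3][q_1/p_2^3]}
\end{array}
$$
A bracket $[r]$ vanishes somewhere on the unit circle only if $r=\pm1$. For any fixed parameters, each denominator contains at most one bracket with $r=1$ and at most one with $r=-1$. At all nearby parameters these two brackets are compensated by the factor $[1][-1]$ in the numerator. Thus $m^k$ is bounded, locally uniformly in the parameters.

\begin{thebibliography}{99}

\bibitem{cherednik} I. Cherednik, \textit{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

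\bibitem{DR} Z. Daugherty and A. Ram, \textit{Two boundary Hecke algebras and combinatorics of type $C$}, arXiv:1804.10296.

\bibitem{DPV} C. De Concini, C. Procesi and M. Vergne, \textit{Vector partition function and generalized Dahmen--Micchelli spaces}, arXiv:0805.2907.

\bibitem{HO} G. Heckman and E. Opdam, \textit{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997), 139--173.

\bibitem{lusztig} G. Lusztig, \textit{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem{opdam1} E. Opdam, \textit{A generating function for the trace of the Iwahori--Hecke algebra}, in Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003; arXiv:math/0101006.

\bibitem{opdam2} E. Opdam, \textit{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu 3 (2004), 531--648.

\bibitem{OS} E. Opdam and M. Solleveld, \textit{Discrete series characters for affine Hecke algebras and their formal degrees}, Acta Math. 205 (2010), 105--187.

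\bibitem{P} J. Parkinson, \textit{On calibrated representations and the Plancherel Theorem for affine Hecke algebras}, arXiv:1110.6212 (version dated 28 November 2013).

\bibitem{ram} A. Ram, \textit{Calibrated representations of affine Hecke algebras}, arXiv:math/0401323.

\bibitem{rodier} F. Rodier, \textit{D\'ecomposition de la s\'erie principale des groupes r\'eductifs $p$-adiques}, in Lecture Notes in Math. 880, Springer, 1981.

\end{thebibliography}

\end{document}
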